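# Sharp Rates of Forgetting for the Sequentially Markov Coalescent with Any Number of Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

Many methods in population genetics model the genealogies along a chromosome by the sequentially Markov coalescent (SMC) or its variant SMC′. Both are random walks on dated trees that move by subtree-prune-regraft operations. Distant genealogies are routinely treated as independent, so it is important to know how quickly these walks forget their starting tree. Terhorst recently showed that, for two samples, the total variation distance to stationarity at genetic distance $\ell$ has order $1/\ell$. He conjectured the same rate for every sample size $n$.

In this paper, we prove the conjecture and find the constant. For every $n$ and every starting tree, the distance is asymptotic to $\binom n2/(\rho\ell)$, where $\rho$ is the scaled recombination rate. This follows from an explicit approximation to the transition kernel, with error bounds that are uniform in $n$. We also determine the limiting distance when $n\to\infty$ and $\rho\ell$ has order $n^2$. This is the scale on which forgetting takes place, and there is no cutoff. The same constant and limit hold for the full coalescent with recombination. Finally, the SMC jump chain, which converges geometrically for two samples, fails to do so for three or more.

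## 1 Introduction

The ancestry of $n$ sampled chromosomes at one position is a tree, commonly modelled by Kingman's coalescent [7]. Recombination causes this tree to vary along the sequence. Under the coalescent with recombination [3, 4], the resulting sequence of trees is not Markov [15], which makes inference difficult. McVean and Cardin [11] introduced a Markov approximation, the SMC, and Marjoram and Wall [9] refined it to the SMC′. These models underlie widely used methods for estimating population histories [8] and genome-wide genealogies [12].

Statistical work with these models often assumes that trees at well-separated positions are nearly independent. The classical support for this assumption concerns particular statistics, such as correlations of coalescence times. Jenkins and Song [6] expanded two-locus sampling probabilities in powers of the inverse recombination rate. Jenkins, Fearnhead and Song [5] explained the first-order term by coupling the two-locus ancestral process with independent coalescents, and Alberti [1] extended this approach to several loci. Depperschmidt, Pardoux and Pfaffelhuber [2] proved a mixing property for the associated tree-valued process. These results all concern the full coalescent with recombination.

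Less is known about convergence of the Markov models themselves. Terhorst [13] studied the SMC and SMC′ for $n=2$, where a tree is a single number. He proved that their jump chains are geometrically ergodic, whereas the processes indexed by genetic distance converge in total variation only at rate $1/\ell$. For larger samples he conjectured that the lower bound of order $1/\ell$ remains sharp:

$$
d_{\mathrm{TV}}\big(\mathcal L(T_\ell\mid T_0),\,\Pi\big)\asymp \frac1\ell, \tag{1}
$$

where $T_\ell$ is the tree at position $\ell$ and $\Pi$ is Kingman's law.

In this paper, we prove (1) for both models and all $n$, with the exact constant. We follow the ancestry of the whole segment $[0,\ell]$ upward from the leaves and keep track of the lineages that span it. The trees at the two ends interact only while at least two such lineages exist. Two ideas here are borrowed. The description of the SMC by merging intervals is due to McVean and Cardin [11]; see also [14] for the SMC′. Comparing a two-locus ancestry with independent coalescents and counting the failures is the method of [5]. We carry out such a comparison conditionally on one tree, for an arbitrary rule by which spanning lineages re-form, and with bounds uniform in $n$.

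This uniformity also settles the dependence on sample size. Two trees become independent on the scale $\rho\ell\asymp n^2$, and we express the limiting distance on this scale in terms of a Poisson process. The scale is unchanged if branch lengths are discarded. The delay comes from the youngest nodes, whose branches are so short that recombination seldom destroys or creates them. These nodes also prevent geometric convergence of the jump chain when $n\ge3$.

All proofs are given in the appendix.

## 2 Preliminaries

A *tree* is a rooted binary tree with leaves $[n]=\{1,\dots,n\}$ at height zero, $n\ge2$, and internal nodes at heights $0<t_1<\dots<t_{n-1}$. The root is continued upward by an infinite line. A *lineage* at height $t$ is a branch crossing that height, identified with the set of leaves below it. For a tree $x$, let $x_{ij}$ be the height at which leaves $i$ and $j$ merge, and let $|x|$ be the total branch length below the root. A *cherry* is a pair of leaves with the same parent. Under *Kingman's law* $\Pi$, each pair of lineages merges at rate 1.

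In the *SMC*, recombination points fall on the current tree at rate $\rho/2$ per unit of branch length and per unit of sequence. When a point falls on a branch, the part of that branch above the point is erased and its parent node is suppressed. A new lineage rises from the point and joins each remaining lineage at rate 1. In the *SMC′*, the new lineage may also join the erased part at rate 1, in which case the tree does not change. Both processes have stationary law $\Pi$.

In the *coalescent with recombination*, a lineage may be ancestral at position 0, at position $\ell$, or at both. Every pair merges at rate 1, and a lineage ancestral at both positions splits at rate $\rho\ell/2$. **Unless stated otherwise, our results hold for each of these three models.**

We write

$$
N=\binom n2,\qquad R=\rho\ell,\qquad a=\frac NR,\qquad w(x)=\sum_{i<j}e^{-Rx_{ij}}.
$$

Note that $w(x)\le Ne^{-Rt_1(x)}$. The quantities of interest are

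$$
d(x,R)=\sup_B\big|\mathbb P(T_\ell\in B\mid T_0=x)-\Pi(B)\big|,\qquad \beta(R)=\int d(x,R)\,\Pi(dx).
$$

Thus $\beta(R)$ is the total variation distance between the stationary pair $(T_0,T_\ell)$ and a pair of independent trees.

## 3 Comparing two local trees with independent coalescents

**3.1 Reading the process from the leaves upward.** A *linked system* with left tree $x$ is a process indexed by height. It consists of the lineages of $x$, called *left* lineages, a second family of *right* lineages, and a partial matching between the families, whose edges are *links*. At height zero, each left leaf is linked to the right leaf with the same label. The transitions are as follows.

1. Each link breaks at rate $R/2$.
2. Each pair of right lineages that are not both linked merges at rate 1.
3. Left lineages merge as prescribed by $x$. If both are linked, their partners merge at the same height. We call this a *shared node*.
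4. Each pair consisting of an unlinked left lineage and an unlinked right lineage becomes linked at some rate in $[0,1]$.

A merged lineage inherits any link of its children. Rates are predictable intensities in a filtration that may contain further information. In particular, the rates in rule 4 may depend on hidden variables.

**Lemma 3.1.** *Given $T_0=x$, the tree $T_\ell$ can be constructed as the right tree of a linked system. The construction up to any height uses $x$ only up to that height.*

If $x$ is drawn from $\Pi$ and revealed from the leaves upward, rule 3 therefore applies to each left pair at rate 1.

**3.2 An explicit approximation to the transition kernel.** We call a linked system *simple* if all rates in rule 4 are zero. This system can be solved exactly. Let $\xi_1,\dots,\xi_n$ be independent exponential variables of rate $R/2$, representing the heights at which the initial links break. Put

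$$
S=\sum_{i<j}\xi_i\wedge\xi_j,\qquad G_\xi=\{y:\ y_{ij}>\xi_i\wedge\xi_j\text{ for all }i<j\},
$$

so that $\mathbb ES=a$. Define

$$
L(x,y)=\mathbb E\big[e^{S}\,\mathbf 1\{x\in G_\xi\}\,\mathbf 1\{y\in G_\xi\}\big].
$$

**Lemma 3.2.** *We have $\Pi(G_\xi)=e^{-S}$. In the simple system, the probability that no node is shared and the right tree lies in $B$ is*

$$
Q(x,B)=\mathbb E\big[\mathbf 1\{x\in G_\xi\}\,\Pi(B\mid G_\xi)\big]=\int_BL(x,y)\,\Pi(dy).
$$

A link formed by rule 4 can obstruct or force a merger only while a second link is present. Since links are short-lived, this is a second-order effect.

**Lemma 3.3.** *Let $Y$ be the right tree of the system in Lemma 3.1. There is a function $\varepsilon$ such that*

$$
\big|\mathbb P(\text{no shared node},\,Y\in B)-Q(x,B)\big|\le\varepsilon(x)
$$

*for all $x$ and $B$, and*

$$
\varepsilon(x)\le56a^2+w(x),\qquad \int\varepsilon\,d\Pi\le\frac{48a^2}{n-1}.
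$$

These lemmas give a formula for the distance to stationarity.

**Theorem 3.4.** *For every $n\ge2$, $R>0$ and tree $x$,*

$$
\left|d(x,R)-\int\big(1-L(x,y)\big)_+\,\Pi(dy)\right|\le\varepsilon(x).
$$

## 4 The starting tree is forgotten at rate $\binom n2/(\rho\ell)$

We first evaluate this formula when $a$ is small.

**Theorem 4.1.** *If $a\le1$, then for every tree $x$,*

$$
|d(x,R)-a|\le a^2\big(57+\log(1/a)\big)+2w(x).
$$

*In particular, for fixed $n$ and $x$,*

$$
\lim_{\ell\to\infty}\ell\,d(x,\rho\ell)=\frac{n(n-1)}{2\rho}.
$$

This proves (1). The constant does not depend on the starting tree, because the nodes of $x$ disappear exponentially fast. What persists is a shortage of nodes at heights of order $1/R$.

A starting tree drawn from $\Pi$ may itself have such a node. This doubles the constant.

**Theorem 4.2.** *If $a\le1/2$, then*

$$
|\beta(R)-2a|\le a^2\big(51+2\log(1/a)\big).
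$$

For the two Markov models, we obtain the order of $\beta$ for all parameter values, along with a bound for several positions.

**Corollary 4.3.** *For the SMC and SMC′, and all $n\ge2$ and $R>0$,*

$$
\tfrac1{100}\min(1,a)\le\beta(R)\le100\min(1,a).
$$

*In the stationary process, the joint law of the trees at $p$ positions spaced at least $\ell$ apart is within $(p-1)\beta(R)$ of $\Pi^{\otimes p}$ in total variation.*

## 5 Large samples

We next let $n$ and $R$ grow together. For $\alpha>0$, let $s_1<s_2<\cdots$ be a Poisson process of intensity $\alpha$ on $(0,\infty)$, and put

$$
A=\prod_{i\ge1}(1-e^{-s_i}).
$$

Its moments are $\mathbb EA^k=\exp\{-\alpha(1+\frac12+\dots+\frac1k)\}$. Let $A'$ be an independent copy of $A$.

**Theorem 5.1.** *Suppose that $n\to\infty$ and $a\to\alpha\in(0,\infty)$. If $X\sim\Pi$, then $d(X,R)$ converges in distribution to $\mathbb E[(1-e^\alpha AA')_+\mid A]$. Moreover,*

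$$
\beta(R)\to F(\alpha):=\mathbb E(1-e^\alpha AA')_+,\qquad 1-e^{-\alpha}\le F(\alpha)\le1-e^{-2\alpha}.
$$

The limit lies strictly between zero and one for every $\alpha$. Hence the passage from dependence to independence occupies the whole scale $R\asymp n^2$, and there is no cutoff.

Total variation detects exact equality of node heights, so one might expect trees without branch lengths to become independent much sooner. They do not.

**Theorem 5.2.** *Suppose that $n\to\infty$, $R/n\to\infty$ and $R/n^2\to0$. Then the total variation distance between the leaf-labelled topologies of the stationary pair $(T_0,T_\ell)$ and those of two independent trees tends to one.*

## 6 The jump chain

The SMC jump chain $Y_0,Y_1,\dots$ records the tree after each recombination. Since the jump rate at $y$ is proportional to $|y|$, its stationary law is $\widehat\Pi(dy)\propto|y|\,\Pi(dy)$. When $n=2$, every jump replaces the only node. When $n\ge3$, arbitrarily many jumps can occur above a young cherry without disturbing it.

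**Theorem 6.1.** *Let $n\ge3$, $Y_0=x$ and $V=\max(n^2,1/|x|)$. For every integer $k>1/(6Vt_1(x))$,*

$$
d_{\mathrm{TV}}\big(\mathcal L(Y_k),\widehat\Pi\big)\ge\frac{N}{36Vk}.
$$

Thus the geometric ergodicity of the SMC jump chain proved in [13] is special to two samples.

## 7 Conclusion and future work

We have shown that the SMC and SMC′ forget any starting tree at rate $\binom n2/(\rho\ell)$, and that large samples have an explicit limit profile on the scale $\rho\ell\asymp n^2$. Both statements also hold for the coalescent with recombination. The Markov approximations therefore reproduce its two-locus total variation distance to leading order at long range.

Several questions remain. Our population has constant size and no structure, and it would be useful to know how demography changes the constant. We have not proved an upper bound to match Theorem 6.1. Finally, the nodes responsible for slow forgetting lie above branches that rarely carry mutations, so observed sequences may become independent on a shorter scale than their genealogies.

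## References

[1] F. Alberti, *Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph*, arXiv:2301.07394, 2023.

[2] A. Depperschmidt, É. Pardoux, and P. Pfaffelhuber, *A mixing tree-valued process arising under neutral evolution with recombination*, Electron. J. Probab., 20 (2015). arXiv:1505.01165.

[3] R. C. Griffiths, *Neutral two-locus multiple allele models with recombination*, Theor. Popul. Biol., 19 (1981), pp. 169–186.

[4] R. R. Hudson, *Properties of a neutral allele model with intragenic recombination*, Theor. Popul. Biol., 23 (1983), pp. 183–201.

[5] P. A. Jenkins, P. Fearnhead, and Y. S. Song, *Tractable diffusion and coalescent processes for weakly correlated loci*, Electron. J. Probab., 20 (2015). arXiv:1405.6863.

[6] P. A. Jenkins and Y. S. Song, *An asymptotic sampling formula for the coalescent with recombination*, Ann. Appl. Probab., 20 (2010), pp. 1005–1028.

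[7] J. F. C. Kingman, *The coalescent*, Stochastic Process. Appl., 13 (1982), pp. 235–248.

[8] H. Li and R. Durbin, *Inference of human population history from individual whole-genome sequences*, Nature, 475 (2011), pp. 493–496.

[9] P. Marjoram and J. D. Wall, *Fast "coalescent" simulation*, BMC Genet., 7 (2006), 16.

[10] A. McKenzie and M. Steel, *Distributions of cherries for two models of trees*, Math. Biosci., 164 (2000), pp. 81–92.

[11] G. A. T. McVean and N. J. Cardin, *Approximating the coalescent with recombination*, Philos. Trans. R. Soc. B, 360 (2005), pp. 1387–1393.

[12] M. D. Rasmussen, M. J. Hubisz, I. Gronau, and A. Siepel, *Genome-wide inference of ancestral recombination graphs*, PLoS Genet., 10 (2014), e1004342.

[13] J. Terhorst, *Rates of forgetting for the sequentially Markov coalescent*, arXiv:2604.20629, 2026.

[14] P. R. Wilton, S. Carmi, and A. Hobolth, *The SMC′ is a highly accurate approximation to the ancestral recombination graph*, Genetics, 200 (2015), pp. 343–355.

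[15] C. Wiuf and J. Hein, *Recombination as a point process along sequences*, Theor. Popul. Biol., 55 (1999), pp. 248–259.

## A Supplementary Proofs

**Lemma 3.1.** *Given $T_0=x$, the tree $T_\ell$ can be constructed as the right tree of a linked system. The construction up to any height uses $x$ only up to that height.*

*Proof.* In the coalescent with recombination, each pair of lineages ancestral at 0 merges at rate 1, whatever the rest of the state. We may therefore generate the left tree first and drive all other transitions by independent clocks. This gives a linked system with all rates in rule 4 equal to one, and specifies the conditional law for every $x$.

For the SMC and SMC′, rescale the sequence so that $\rho=1$ and the segment is $[0,R]$. Name each set of leaves by its smallest element. Take a Poisson process of *marks* $(s,u,i)\in(0,R)\times(0,\infty)\times[n]$, with intensity $\frac12\,ds\,du$ for each $i$. Give each mark $n$ independent rate-one Poisson clocks on $(u,\infty)$. We read this randomness in two orders.

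*By position.* Start from $x$. At a mark $(s,u,i)$, cut the lineage of $T_{s-}$ named $i$ at height $u$, provided that it exists and $u$ is below the root. The new lineage joins the lineage named $j$ at the first ring of any clock $j$ for which that lineage of $T_{s-}$ exists and is an allowed target. In the SMC′ all lineages are allowed. In the SMC the cut branch, up to its parent node, is excluded.

This is the process of Section 2. It does not explode: the jump rate is at most $n/2$ times the root height, and each jump raises the root by at most an exponential variable of mean one.

*By height.* We use *particles*. Each has an interval $I\subseteq[0,R]$ and carries a nonempty set of leaves at every position of $I$. At each position these sets partition $[n]$. Initially there is one particle for each leaf, with interval $[0,R]$. Merging two particles takes the union of their intervals and, at each position, of their leaf sets. There are three kinds of events.

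- At height $u$, a mark $(s,u,i)$ splits the particle carrying the set named $i$ at $s$, if there is one. The parts have intervals $I\cap[0,s)$ and $I\cap[s,R]$.
- While there is a particle with left endpoint $s>0$, necessarily unique, it uses the clocks of the mark at $s$. When clock $j$ rings, it merges with the particle, if any, carrying the set named $j$ immediately to the left of $s$. In the SMC, the ring is ignored if the latter particle has right endpoint $s$.
- Particles containing 0 merge with each other as prescribed by $x$.

Only finitely many events occur below any height. Let $T'_s$ be the genealogy traced by the partitions at position $s$.

We claim that $T'_s=T_s$. Below a fixed height, both can change only at finitely many marks, so we use induction on these marks in order of position. Suppose that a mark at $s$ cuts a lineage at height $u$. Every leaf outside that lineage is carried by the same particle at $s-$ and at $s$, at all heights. The leaves inside it are carried at $s$ by the particle with left endpoint $s$. This particle can merge with another particle containing $s$ only through its own clocks. After it merges through one of those clocks, its leaves follow the target lineage.

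The ignored target in the SMC is the particle with right endpoint $s$. It exists from height $u$ until the cut lineage of $T'_{s-}$ reaches its parent node. Hence the allowed targets agree in the two readings. A mark above the root changes the tree in neither reading. This proves the claim.

Now take the left and right lineages to be the sets carried at 0 and at $R$, and link them when they belong to the same particle. Use the filtration by height. A linked particle has interval $[0,R]$, so it splits at rate $R/2$. Two particles that both contain $R$ but do not both contain 0 are merged by exactly one clock. A new link arises only when a particle containing 0 but not $R$ merges with one containing $R$ but not 0, and at most one clock governs each such pair. Thus rules 1–4 hold. Each event uses only the part of $x$ at or below its height. ∎

**Lemma 3.2.** *We have $\Pi(G_\xi)=e^{-S}$. In the simple system, the probability that no node is shared and the right tree lies in $B$ is $Q(x,B)=\mathbb E[\mathbf 1\{x\in G_\xi\}\Pi(B\mid G_\xi)]=\int_BL(x,y)\,\Pi(dy)$.*

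*Proof.* Condition on $\xi$, and call leaf $i$ *active* at height $t$ if $\xi_i>t$. Until the first shared node, the active leaves lie in distinct lineages on each side, and these are exactly the linked lineages. A shared node therefore occurs, almost surely, if and only if $x\notin G_\xi$.

If $x\in G_\xi$, the right lineages merge pairwise at rate 1, except that mergers between two lineages containing active leaves are forbidden.

Now run an ordinary Kingman coalescent and kill it at its first forbidden merger. Survival is the event $G_\xi$. While this process is alive, its killing rate is the number of pairs of active leaves. This is a deterministic function of height, with integral $S$. Hence the survival probability is $e^{-S}$, and conditioning on survival leaves the rates of all other mergers unchanged. The right tree thus has law $\Pi(\,\cdot\mid G_\xi)$. Averaging over $\xi$ completes the proof. ∎

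We record a consequence. For $h\ge0$, put $S_h=\sum_{i<j}(\xi_i\wedge\xi_j\wedge h)$. Under $\Pi(\,\cdot\mid G_\xi)$, and before the first merger, the pair $\{i,j\}$ merges at rate $\mathbf 1\{t>\xi_i\wedge\xi_j\}$. Since $\xi_i\wedge\xi_j$ is exponential of rate $R$,

$$
\Pi(t_1>h\mid G_\xi)=e^{-Nh+S_h},\qquad \mathbb ES_h=a(1-e^{-Rh}). \tag{2}
$$

**Lemma 3.3.** *There is a function $\varepsilon$ such that $|\mathbb P(\text{no shared node},\,Y\in B)-Q(x,B)|\le\varepsilon(x)$ for all $x$ and $B$, with $\varepsilon(x)\le56a^2+w(x)$ and $\int\varepsilon\,d\Pi\le48a^2/(n-1)$.*

*Proof.* Let $\sigma\le\infty$ be the height of the first shared node. Before $\sigma$ no two links are combined. Each link is therefore either *original*, present since height zero, or *new*. Call a pair of links *bad* if at least one of them is new.

*The coupling.* Using additional independent clocks, let each bad pair sound an *alarm* at rate 1. We say that *failure* occurs if an alarm sounds before $\sigma$, or if the two links meeting at $\sigma$ form a bad pair. Let $\varepsilon(x)$ be the probability of failure.

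Construct a second system that copies the first while ignoring its new links. At the first alarm, the second system merges the two right lineages concerned. At a bad shared node, it performs only the left merger. After failure or a shared node, it evolves independently as a simple system.

Consider two right lineages that do not both have original links. While the systems are coupled, either they are not both linked and merge by rule 2, or their links form a bad pair and they merge by an alarm. In either case they merge at rate 1 in the second system. Its other transitions also follow rules 1 and 3, so it is a simple system.

Without failure, either both systems have a shared node, or neither does and their right trees agree. This proves the first assertion.

*Alarms.* Before $\sigma$, let $k$ be the number of right lineages, $c$ the number of original links and $m$ the number of new links. Then $f=k-c-m$ right lineages are unlinked, and there are $b=cm+\binom m2$ bad pairs. All integrals in this step are over $[0,\sigma)$.

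For a nonnegative process starting at zero, the expected total decrease is at most the expected total increase. Apply this first to $b$. Each bad pair is destroyed at rate $R$. New links form at rate at most $nf$, and each increases $b$ by $c+m$. Since $f(c+m)\le(k-1)(c+m)$,

$$
R\,\mathbb E\!\int b\,dt\le n\,\mathbb E\!\int(k-1)(c+m)\,dt. \tag{3}
$$

Original links break at rate $R/2$, so $\mathbb E\int(k-1)c\,dt\le2n(n-1)/R$.

Next apply the same principle to $(k-1)m$, noting that $k$ never increases:

$$
\frac R2\,\mathbb E\!\int(k-1)m\,dt\le n\,\mathbb E\!\int f(k-1)\,dt.
$$

The total rate of rule 2 is $f(k-f)+\binom f2\ge f(k-1)/2$, and that rule is used at most $n-1$ times. Hence $\mathbb E\int f(k-1)\,dt\le2(n-1)$, and so $\mathbb E\int(k-1)m\,dt\le4n(n-1)/R$. Substituting in (3) gives

$$
\mathbb P(\text{alarm before }\sigma)\le\mathbb E\!\int b\,dt\le\frac{6n^2(n-1)}{R^2}=\frac{24a^2}{n-1}. \tag{4}
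$$

*Bad shared nodes, averaged over $x$.* Draw $x$ from $\Pi$ and reveal it from the leaves upward. Each left pair then merges at rate 1, so a bad shared node has intensity $b$ until $\sigma$. Its probability is also bounded by the right side of (4). Thus $\int\varepsilon\,d\Pi\le48a^2/(n-1)$.

*Bad shared nodes, for fixed $x$.* Consider a node of $x$ at height $t$ whose children have leaf sets $U$ and $W$. At heights $s<t$, let $c_U$ and $m_U$ count the original and new links on left lineages contained in $U$. Define $c_W$ and $m_W$ likewise, and set all four counts to zero from $\sigma$ onward.

New links form in $U$ at rate at most $n|U|$. With $\gamma=2n/R$, it follows that

$$
\mathbb Ec_U\le|U|e^{-Rs/2},\qquad \mathbb Em_U\le\gamma|U|,
$$

and similarly for $W$. Between node heights of $x$, the transition rates give

$$
\begin{aligned}
\tfrac{d}{ds}\mathbb E[c_Um_W]&\le-R\,\mathbb E[c_Um_W]+n|W|\,\mathbb Ec_U,\\
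\tfrac{d}{ds}\mathbb E[m_Um_W]&\le-R\,\mathbb E[m_Um_W]+n|U|\,\mathbb Em_W+n|W|\,\mathbb Em_U.
\end{aligned}
$$

Both expectations start at zero, and at node heights below $t$ they can only jump downward. Therefore

$$
\mathbb E[c_Um_W]\le\gamma|U||W|e^{-Rs/2},\qquad \mathbb E[m_Um_W]\le\gamma^2|U||W|.
$$

A bad shared node at $\sigma=t$ requires $c_Um_W+m_Uc_W+m_Um_W\ge1$ just below $t$. Its probability is thus at most

$$
|U||W|\big(2\gamma e^{-Rt/2}+\gamma^2\big)\le|U||W|\big(e^{-Rt}+2\gamma^2\big).
$$

Exactly $|U||W|$ leaf pairs merge at this node. Summing over nodes gives $w(x)+2N\gamma^2$, which is at most $w(x)+32a^2$ because $n^2\le4N$. Adding (4) gives $\varepsilon(x)\le56a^2+w(x)$. ∎

**Theorem 3.4.** *For every $n\ge2$, $R>0$ and tree $x$, we have $|d(x,R)-\int(1-L(x,y))_+\,\Pi(dy)|\le\varepsilon(x)$.*

*Proof.* We have $d(x,R)=\sup_B\{\Pi(B)-\mathbb P(Y\in B)\}$. The trees having a node height in common with $x$ form a $\Pi$-null set, and $Y$ lies in this set whenever a node is shared. Removing this set from $B$ shows that

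$$
d(x,R)=\sup_B\big\{\Pi(B)-\mathbb P(\text{no shared node},\,Y\in B)\big\}.
$$

By Lemma 3.3, this is within $\varepsilon(x)$ of

$$
D(x):=\sup_B\{\Pi(B)-Q(x,B)\}=\int(1-L(x,y))_+\,\Pi(dy).\qquad ∎
$$

**Theorem 4.1.** *If $a\le1$, then $|d(x,R)-a|\le a^2(57+\log(1/a))+2w(x)$. For fixed $n$ and $x$, we have $\ell\,d(x,\rho\ell)\to N/\rho$.*

*Proof.* A union bound gives $\mathbb P(x\notin G_\xi)\le w(x)$. Also, $\Pi(B)-\Pi(B\mid G_\xi)\le1-e^{-S}\le S$ for every $B$. By Lemma 3.2,

$$
D(x)\le w(x)+a. \tag{5}
$$

For the lower bound, take $h=\log(1/a)/R$ and $B=\{t_1\le h\}$. Since $Q(x,B)\le\mathbb E\,\Pi(B\mid G_\xi)$, equation (2) gives

$$
D(x)\ge e^{-Nh}\big(\mathbb Ee^{S_h}-1\big)\ge e^{-a\log(1/a)}\,a(1-a)\ge a-a^2-a^2\log(1/a).
$$

Theorem 3.4 and the bound $\varepsilon(x)\le56a^2+w(x)$ give the inequality. The limit follows because $w(x)\le Ne^{-Rt_1(x)}$ and $t_1(x)>0$. ∎

**Theorem 4.2.** *If $a\le1/2$, then $|\beta(R)-2a|\le a^2(51+2\log(1/a))$.*

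*Proof.* By Theorem 3.4 and Lemma 3.3, $\beta(R)$ is within $48a^2$ of $\int D\,d\Pi$. Under $\Pi$ each $x_{ij}$ is exponential of rate 1, so $\int w\,d\Pi=N/(1+R)\le a$. Hence $\int D\,d\Pi\le2a$ by (5).

For the lower bound, keep $h=\log(1/a)/R$ and let $C=\{(x,y):t_1(x)>h,\ t_1(y)>h\}$. With integrals taken against $\Pi\otimes\Pi$, Lemma 3.2 and (2) give

$$
\iint L=\mathbb Ee^{-S},\qquad \iint_CL=e^{-2Nh}\,\mathbb Ee^{2S_h-S},\qquad \iint_C1=e^{-2Nh}.
$$

Therefore

$$
\int D\,d\Pi\ge\iint_{C^c}(1-L)=1-\mathbb Ee^{-S}+e^{-2Nh}\big(\mathbb Ee^{2S_h-S}-1\big).
$$

Minkowski's inequality gives $\mathbb ES^2\le2a^2$, so $1-\mathbb Ee^{-S}\ge a-a^2$. Also $\mathbb Ee^{2S_h-S}-1\ge\mathbb E(2S_h-S)=a(1-2a)\ge0$. Thus

$$
\int D\,d\Pi\ge2a-3a^2-2a^2\log(1/a),
$$

and the result follows. ∎

**Corollary 4.3.** *For the SMC and SMC′, $\frac1{100}\min(1,a)\le\beta(R)\le100\min(1,a)$. The stationary law at $p$ positions spaced at least $\ell$ apart is within $(p-1)\beta(R)$ of $\Pi^{\otimes p}$.*

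*Proof.* If $a\le1/100$, Theorem 4.2 gives $a\le\beta(R)\le3a$. For a Markov process with stationary law $\Pi$, the function $\beta$ is nonincreasing. If $a>1/100$, we therefore have $1/100\le\beta(100N)\le\beta(R)\le1$. This proves the first assertion.

By the Markov property, replacing the last of the $p$ trees by an independent tree changes their joint law by at most $\beta(R)$. Induction on $p$ proves the second assertion. ∎

**Theorem 5.1.** *If $n\to\infty$, $a\to\alpha\in(0,\infty)$ and $X\sim\Pi$, then $d(X,R)$ converges in distribution to $\mathbb E[(1-e^\alpha AA')_+\mid A]$. Moreover, $\beta(R)\to F(\alpha)$ and $1-e^{-\alpha}\le F(\alpha)\le1-e^{-2\alpha}$.*

*Proof.* Let $X$ and $X'$ be independent trees with law $\Pi$, independent of $\xi$. Put

$$
H(x)=\prod_{i=1}^{n-1}\big(1-e^{-Rt_i(x)}\big),\qquad g(x,y)=\mathbb P(x\in G_\xi,\ y\in G_\xi).
$$

We first prove that

$$
\mathbb E\big|L(X,X')-e^aH(X)H(X')\big|\to0. \tag{6}
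$$

Each summand of $S$ has variance $R^{-2}$ and is independent of all but $2n-3$ of the summands. Hence $\operatorname{Var}S\le N(2n-3)/R^2\to0$. By Lemma 3.2 and bounded convergence,

$$
\mathbb E\big|L(X,X')-e^ag(X,X')\big|\le\mathbb E\big[|e^S-e^a|\,e^{-2S}\big]\to0.
$$

Fix $K>0$. Call a leaf pair *young* in a tree if it merges by height $K/R$, and *old* otherwise. Three given leaves all merge by that height with probability at most $3(K/R)^2$. A given pair is young in $X$ and a given pair is young in $X'$ with probability at most $(K/R)^2$. So, except with probability $O(K^2n^3/R^2)=o(1)$, the young pairs of $X$ and $X'$, listed together with multiplicity, are pairwise disjoint.

When they are disjoint, they correspond exactly to the nodes of height at most $K/R$, and the conditions that they impose on $\xi$ are independent. Given the trees, these conditions all hold with probability $H_K(X)H_K(X')$, where $H_K$ is the product defining $H$ restricted to those nodes.

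Let $\Delta$ be the sum of $e^{-RX_{ij}}$ over the old pairs of $X$, plus the corresponding sum for $X'$. By union bounds, both $g(X,X')$ and $H(X)H(X')$ then lie between $H_K(X)H_K(X')-\Delta$ and $H_K(X)H_K(X')$. Furthermore,

$$
\mathbb E\Delta\le2N\int_{K/R}^\infty e^{-Rt}\,dt=2ae^{-K}.
$$

Letting first $n\to\infty$ and then $K\to\infty$ proves (6).

The successive gaps of the sequence $0,Rt_1(X),Rt_2(X),\dots$ are independent exponential variables. The $i$th has rate $\binom{n-i+1}2/R$, which tends to $\alpha$ for fixed $i$. Thus $H_K(X)$ converges in distribution to $\prod_{s_i\le K}(1-e^{-s_i})$. Truncation changes $H(X)$ and $A$ in mean by at most $ae^{-K}$ and $\alpha e^{-K}$, respectively. Hence $H(X)$ converges in distribution to $A$.

Define $\varphi_n(z)=\mathbb E(1-e^azH(X'))_+$ for $z\in[0,1]$. These functions have bounded Lipschitz constants, so they converge uniformly to $\varphi(z)=\mathbb E(1-e^\alpha zA')_+$. Since $\int\varepsilon\,d\Pi\le48a^2/(n-1)\to0$, Theorem 3.4 and (6) give

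$$
\mathbb E\big|d(X,R)-\varphi_n(H(X))\big|\to0.
$$

So $d(X,R)$ converges in distribution to $\varphi(A)$. The variables are bounded, and therefore $\beta(R)\to\mathbb E\varphi(A)=F(\alpha)$.

Finally, the exponential formula for Poisson processes gives

$$
\mathbb EA^k=\exp\Big\{-\alpha\int_0^\infty\big(1-(1-e^{-s})^k\big)\,ds\Big\}=\exp\Big\{-\alpha\sum_{j=1}^k\frac1j\Big\}.
$$

In particular $\mathbb EA=e^{-\alpha}$. The bounds on $F$ follow by taking expectations in

$$
1-e^\alpha AA'\le(1-e^\alpha AA')_+\le1-AA'.\qquad ∎
$$

**Theorem 5.2.** *If $n\to\infty$, $R/n\to\infty$ and $R/n^2\to0$, then the total variation distance between the leaf-labelled topologies of the stationary pair $(T_0,T_\ell)$ and those of two independent trees tends to one.*

*Proof.* Use the linked system with $x\sim\Pi$. Call a leaf *intact* while it has its original link and has taken part in no merger on either side. Let $Z$ count the pairs of leaves that merge with each other while both are intact. Each such pair is a cherry of both trees.

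Two intact leaves merge at rate 1, lose a link at rate $R$, and take part in other mergers at rate at most $4(n-2)$. A given pair is therefore counted with probability between $1/(R+4n)$ and $1/R$.

Two distinct overlapping pairs cannot both be counted. If two disjoint pairs are both counted, one must merge before any of their four links breaks, and then the other must merge before either of its links breaks. This has probability at most $\frac2{2R}\cdot\frac1R=R^{-2}$. Hence

$$
a(1-4n/R)\le\mathbb EZ\le a,\qquad \mathbb E[Z(Z-1)]\le a^2.
$$

Since $a\to\infty$ and $n/R\to0$, Chebyshev's inequality gives $Z/a\to1$ in probability.

A Kingman tree with $n\ge3$ leaves has $n/3$ cherries on average [10]. By symmetry, two independent trees have $(n/3)^2/N\le1/3$ common cherries on average. The event that there are at least $a/2$ common cherries thus has probability tending to one for $(T_0,T_\ell)$, and to zero for independent trees. ∎

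**Theorem 6.1.** *Let $n\ge3$, $Y_0=x$ and $V=\max(n^2,1/|x|)$. For every integer $k>1/(6Vt_1(x))$, we have $d_{\mathrm{TV}}(\mathcal L(Y_k),\widehat\Pi)\ge N/(36Vk)$.*

*Proof.* Consider a jump from $y$ to $y'$. The height $u$ of the cut has density at most $n/|y|$, so $\mathbb Eu^{-1/2}\le2\sqrt{n/|y|}$. The new lineage rises a further distance $\tau$ with hazard at most $n-1$. Conditionally on the cut, therefore, $\mathbb E\tau^{-1/2}\le\sqrt{\pi n}$.

The new node has height $u+\tau$, so $|y'|\ge2(u+\tau)\ge4\sqrt{u\tau}$. It follows that

$$
\mathbb E\frac1{|y'|}\le\frac{\sqrt\pi}2\cdot\frac n{\sqrt{|y|}}\le\frac n{\sqrt{|y|}}.
$$

Jensen's inequality and induction give $\mathbb E[1/|Y_j|]\le V$ for all $j$. The same bounds on the density and the hazard show that

$$
\mathbb P(u+\tau\le h)\le\int_0^h\frac n{|y|}(n-1)(h-u)\,du=\frac{Nh^2}{|y|}.
$$

Take $h=1/(6Vk)$, which is less than $t_1(x)$. Any node of $Y_k$ with height at most $h$ was created by one of the first $k$ jumps. Hence

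$$
\mathbb P\big(t_1(Y_k)\le h\big)\le kVNh^2=Nh/6.
$$

Under $\Pi$, the length $|y|-nt_1$ above the first node is independent of $t_1$. Its mean is $2\sum_{i=1}^{n-2}1/i$, whereas the mean of $|y|$ is $2\sum_{i=1}^{n-1}1/i$. The ratio of these means is at least $2/3$ when $n\ge3$. Since $Nh\le1$,

$$
\widehat\Pi(t_1\le h)\ge\tfrac23\big(1-e^{-Nh}\big)\ge Nh/3.
$$

The two probabilities differ by at least $Nh/6=N/(36Vk)$. ∎
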